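\documentclass{ifacconf}
\usepackage{natbib}
\usepackage{amsmath,amssymb}
\usepackage{braket}
\usepackage{algorithm}
\usepackage{savesym}
\savesymbol{AND}
\usepackage{algorithmic}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\begin{frontmatter}

\title{A Sharp Error Threshold for Robust Control of the Quantum Approximate Optimization Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static errors in the couplings and fields of a device can make the fidelity of the quantum approximate optimization algorithm (QAOA) decay exponentially with the number of qubits. Robust optimization of the angles is known numerically to help for a few qubits and a few uncertain parameters. We prove that a suitable choice of angles removes such errors at every system size, even when all couplings and fields are uncertain. For an integer-valued $k$-local cost function of bounded degree on $N$ qubits, any schedule of depth $p$ can be rewritten so that the two faulty Hamiltonians alone prepare the ideal state to accuracy $\varepsilon$, with a depth overhead $\exp(O((\log\log(Np/\varepsilon))^2))$. This holds whenever the errors in single-flip energies are below $1/2$ and the relative errors of the mixer are below $1/(2k-1)$. Neither threshold can be raised. The schedule uses angles of both signs, and we show that this is necessary: with nonnegative durations, the Ising ring requires a depth polynomial in $N$.
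\end{abstract}

\end{frontmatter}

\section{Introduction}
Variational algorithms are attractive for near term quantum devices because they ask little of the hardware. The quantum approximate optimization algorithm (QAOA) (\cite{farhi}) needs only two global Hamiltonians, applied in turn. Both are analog objects, however, and each coupling and field in them is calibrated to finite precision. Such errors have been found to lower success probabilities exponentially in the system size, in quantum annealing (\cite{albash}) and in QAOA (\cite{quiroz}). An error in the overall scale of a Hamiltonian can be absorbed by rescaling the angles. Errors that vary from site to site cannot, since one angle multiplies all terms at once.

\cite{dong} posed the design of QAOA angles under Hamiltonian uncertainty as a max-min problem, and treated it by sequential convex programming (SCP). They obtained large gains in numerical examples with up to seven qubits and up to two uncertain parameters. Their data also show a rapid loss with size. For an Ising chain with two couplings uncertain by $10\%$, the worst-case infidelity rises from $3.5\times10^{-3}$ at $N=3$ to $0.235$ at $N=6$. This leaves open whether short robust schedules exist for large systems.

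Later work includes further numerical designs (\cite{fei,aiudi}) and general fidelity bounds (\cite{berberich,kosut}). These bounds require the evolution time multiplied by the norm of the uncertainty to be small, and that norm is proportional to $N$ when every coupling is uncertain. Known remedies for coupling errors use resources that QAOA lacks, namely encoding in additional qubits (\cite{young,pearson}) or pulses addressed to chosen qubits (\cite{jones,tomita,bassler}). Hamiltonian engineering with global pulses (\cite{choi}) changes the form of an interaction but keeps its unknown strength as a prefactor, and so does its promotion to higher order (\cite{kim}). Polynomial methods compensate unknown parameters in ensembles of independent spins (\cite{li}), and have been applied to the Ising chain through its free fermion modes (\cite{bastidas}).

In this paper we prove a threshold theorem for the max-min problem. Below an error level that does not depend on $N$, its optimal value comes within $\varepsilon$ of the error-free optimum, at a depth overhead smaller than any power of $N/\varepsilon$. The schedule is explicit and is the same for all instances with the same locality bounds. It uses no ancillas, measurements, local addressing or exact gates. To our knowledge this is the first guarantee of this kind for interacting systems with an extensive number of unknown parameters. The reason behind it is that the mixer probes the cost function only through the energy of a single spin flip. That energy should be an integer, and its error stays bounded as $N$ grows, so a filter built from the faulty pulses can round it to the correct value.

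Section~\ref{sec:model} sets up the uncertainty model. Section~\ref{sec:round} states the main theorem, constructs the schedule and proves the guarantee. Section~\ref{sec:apps} gives applications and shows that the thresholds are sharp and that the main hypotheses are needed. Section~\ref{sec:sum} summarizes, and Appendix~\ref{app:pf} supplies the product formula used in the construction.

\section{QAOA and Static Hamiltonian Uncertainty}\label{sec:model}
Call a Hamiltonian \emph{$(k,g)$-local} if it is a sum of terms on at most $k$ qubits each, and the norms of the terms involving any one qubit add up to at most $g$. The nominal cost Hamiltonian and mixer on $N$ qubits are
\begin{equation}
H_A=\sum_{1\le|S|\le k}a_S\,\sigma^z_S,\qquad H_B=\frac12\sum_{j=1}^N\sigma^x_j,
\end{equation}
where $\sigma^z_S=\prod_{j\in S}\sigma_j^z$. We assume that $\sum_{S\ni j}|a_S|\le g$ for all $j$, so that $H_A$ is $(k,g)$-local, and that the eigenvalues of $H_A$ differ by integers. This covers MaxCut, Max-$k$-SAT and any other count of satisfied local constraints. The initial state is $\ket{\psi_i}=\ket{+}^{\otimes N}$.

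The device implements
\begin{equation}
H_A(\delta)=H_A+E,\qquad H_B(\delta)=\frac12\sum_{j=1}^N(1+\omega_j)\sigma_j^x,
\end{equation}
with $E$ diagonal in the computational basis. The uncertainty $\delta=(E,\omega)$ is unknown and stays fixed during a run. It ranges over the set $\Delta$ defined by three conditions.
\begin{enumerate}
\item $|E(z)-E(z')|\le\eta$ whenever the bit strings $z$ and $z'$ differ in one bit.
\item $|\omega_j|\le\mu$ for all $j$.
\item Each qubit shares a Pauli term of $H_A(\delta)$ with at most $d$ other qubits.
\end{enumerate}
We take $d$ large enough that $0\in\Delta$. The error $E$ may contain wrong couplings, stray longitudinal fields and crosstalk between qubits that should not interact. Its interaction graph need not be known, and its norm may be of order $N$.

A schedule $\theta=(\theta_1^A,\theta_1^B,\dots,\theta_p^A,\theta_p^B)$ of depth $p$ produces
\begin{equation}
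U(\theta,\delta)=\prod_{j=1}^p e^{-i\theta_j^BH_B(\delta)}e^{-i\theta_j^AH_A(\delta)},
\end{equation}
with later pulses on the left. Its \emph{size} is $p+\sum_j(|\theta_j^A|+|\theta_j^B|)$, which bounds both the depth and the total time. Any product of pulses is a schedule once zero angles are inserted. The fidelity to a target $\ket{\psi_t}$ is
\begin{equation}
\F(\theta,\delta)=|\bra{\psi_t}U(\theta,\delta)\ket{\psi_i}|^2 .
\end{equation}
Angles may have either sign, as is usual in gate-based QAOA, and reversing a pulse reverses its error as well. This is more than the nonnegative durations of the bang-bang picture in \cite{dong}. Section~\ref{sec:ring} shows that the difference is essential.

\section{Frequency Rounding}\label{sec:round}
The robust control problem of \cite{dong} is
\begin{equation}\label{eq:maxmin}
\mathop{\mathrm{maximize}}_{\theta}\ \ \min_{\delta\in\Delta}\F(\theta,\delta).
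\end{equation}
Throughout this section we assume
\begin{equation}\label{eq:thr}
\eta<\frac12,\qquad \mu<\frac1{2k-1}.
\end{equation}
All constants of the model are collected in
\begin{equation}
D=\max\Big\{16,\,k,\,g,\,d+1,\,\frac{2}{1-2\eta},\,\frac{2}{1-(2k-1)\mu}\Big\}.
\end{equation}
For $x\ge16$ let $\Phi(x)=\exp((\ln\ln x)^2)$. This function is increasing, grows more slowly than any power of $x$, and satisfies
\begin{equation}\label{eq:Phi}
\ln x\le\Phi(x)\le x,\qquad \Phi(x^a)\le\Phi(x)^{(1+\ln a)^2}
\end{equation}
for $a\ge1$. The constants in $O(\cdot)$ are absolute.

\begin{thm}\label{thm:main}
Assume Eq.~\eqref{eq:thr}. For every schedule $\theta$ of depth $p$ and every $\varepsilon\in(0,1]$ there is a schedule $\theta'$ of size at most
\begin{equation}\label{eq:size}
p\,\big[D\,\Phi(DNp/\varepsilon)\big]^{O(1)}
\end{equation}
and a phase $\chi$ such that, for all $\delta\in\Delta$,
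\begin{equation}\label{eq:main}
\big\|U(\theta',\delta)\ket{\psi_i}-e^{i\chi}U(\theta,0)\ket{\psi_i}\big\|\le\varepsilon .
\end{equation}
In particular, for every target,
\begin{equation}\label{eq:fid}
\min_{\delta\in\Delta}\F(\theta',\delta)\ge\F(\theta,0)-\varepsilon .
\end{equation}
The schedule $\theta'$ depends only on $\theta,N,k,D,\eta,\mu$ and $\varepsilon$.
\end{thm}

The construction has two ingredients. The first is a filter that rounds frequencies to integers. Averaging an operator over a time evolution to filter its frequencies is a familiar device (\cite{hastings}), and the filter below is a relative of the fractional delay filters of signal processing (\cite{laakso}).

\begin{lem}\label{lem:filter}
Let $r_0,r_1\ge0$ satisfy $r_0+r_1=1-2\lambda$ with $\lambda>0$. For $m\in\mathbb Z$ let $I_m$ be the closed interval centered at $m$ with radius $r_0$ if $m$ is even and $r_1$ if $m$ is odd. Let $\xi\in(0,1]$ and $L=\lceil\lambda^{-2}\ln(9/(\lambda^2\xi))\rceil$. For every $\Gamma\in[-\pi,\pi]$ there are $c_{-L},\dots,c_L\in[-3,3]$ with $\sum_nc_n=1$ and
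\begin{equation}\label{eq:filter}
\Big|\sum_{n=-L}^Lc_ne^{i(\Gamma+\pi n)\nu}-e^{i\Gamma m}\Big|\le\xi
\end{equation}
for all $m\in\mathbb Z$ and $\nu\in I_m$.
\end{lem}

\begin{pf}
The open $\lambda$-neighborhoods of the $I_m$ tile the line up to their endpoints. Let $\rho$ equal $m$ on the neighborhood of $I_m$. Then $G(\nu)=e^{i\Gamma(\rho(\nu)-\nu)}$ has period $2$, and $G(-\nu)=\overline{G(\nu)}$. Let $K(y)=\cos^{2L}(\pi y/2)$, a trigonometric polynomial of degree $L$ in $\pi y$, and let $Z=\int_{-1}^1\cos(\Gamma y)K(y)\,dy$. Since $\cos(\Gamma y)\ge\cos(\pi y)$ on $[-1,1]$, the binomial expansion of $K$ gives
\begin{equation}
Z\ge\frac{L}{L+1}\int_{-1}^1K\ge\frac12\int_{-1}^1K=4^{-L}\binom{2L}{L}\ge\frac1{2L+1}.
\end{equation}
Define $c_n$ by
\begin{equation}\label{eq:cn}
\sum_{n=-L}^Lc_ne^{i\pi n\nu}=\frac1Z\int_{-1}^1G(\nu-y)K(y)\,dy .
\end{equation}
The symmetry of $G$ makes the $c_n$ real. The right side has modulus at most $2$, so $|c_n|\le2$. Multiplication by $e^{i\Gamma\nu}$ gives
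\[
f(\nu):=\sum_nc_ne^{i(\Gamma+\pi n)\nu}=\frac1Z\int_{-1}^1e^{i\Gamma\rho(\nu-y)}e^{i\Gamma y}K(y)\,dy .
\]
If $\nu\in I_m$, then $\rho(\nu-y)=m$ for $|y|<\lambda$. On the rest of $[-1,1]$ we have $K\le e^{-2\lambda^2L}$. Hence
\[
|f(\nu)-e^{i\Gamma m}|\le4(2L+1)e^{-2\lambda^2L}\le\frac{12}{e\lambda^2}e^{-\lambda^2L}\le\frac\xi2 .
\]
Finally, add the real number $1-f(0)$ to $c_0$. This makes $\sum_nc_n=1$ and changes $c_0$ and $f$ by at most $\xi/2$. \qed
\end{pf}

The second ingredient turns a sum of available Hamiltonians into a product of pulses.

\begin{lem}\label{lem:pf}
Let $H_1,\dots,H_m$ be $(\kappa,g)$-local on $N$ qubits, with $\kappa,g\ge1$, and let $\varepsilon\in(0,1]$. There are indices $\ell_j$ and times $\tau_j\in[-1,1]$, $j=1,\dots,M$, depending only on $m,\kappa,g,N,\varepsilon$, such that
\[
\Big\|\prod_{j=1}^Me^{-i\tau_jH_{\ell_j}}-e^{-i(H_1+\dots+H_m)}\Big\|\le\varepsilon ,
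\]
$\sum_{j:\ell_j=\ell}\tau_j=1$ for each $\ell$, and
\[
M\le\kappa g m^2\,\Phi(16Ngm/\varepsilon)^{O(1)} .
\]
\end{lem}

Product formulas whose dependence on the precision improves on that of \cite{suzuki} are the subject of \cite{murota}, and we claim no priority for Lemma~\ref{lem:pf}. We need a version in which $N$ enters only through logarithms, so a full proof is given in Appendix~\ref{app:pf}.

The two ingredients allow one exact Hamiltonian to be replaced by its faulty version, provided that its angles sum to zero.

\begin{lem}\label{lem:repair}
Let $(X,\tilde X,Y)$ be one of the triples
\[
(H_B,\,H_B(\delta),\,H_A),\qquad(H_A,\,H_A(\delta),\,H_B(\delta)).
\]
Let $W$ be a product of pulses of $X$ and $Y$, of size $s$, whose $X$-angles sum to zero. For $\varepsilon\in(0,1]$ there is a product $W'$ of pulses of $\tilde X$ and $Y$, of size at most $s[D\Phi(DNs/\varepsilon)]^{O(1)}$, with $\|W'-W\|\le\varepsilon$ for all $\delta\in\Delta$. Its angles do not depend on $\delta$ or $H_A$, and its $Y$-angles have the same sum as those of $W$.
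\end{lem}

\begin{pf}
Write $Y(t)=e^{itX}Ye^{-itX}$ and $\tilde Y(t)=e^{it\tilde X}Ye^{-it\tilde X}$. In both cases $X$ and $\tilde X$ have a common product eigenbasis. In this basis $Y=\sum_\alpha b_\alpha P_\alpha$, with permutation matrices $P_\alpha$ and $\sum_\alpha|b_\alpha|\le ND$. Along a nonzero entry of $P_\alpha$, let the eigenvalue of $X$ change by the integer $m$ and that of $\tilde X$ by $\nu$. We check that $\nu\in I_m$ for suitable radii, and that $\tilde Y(t)$ is local.

For the first triple, $P_\alpha=\sigma^z_S$ flips the spins of $S$ in the $\sigma^x$ basis. Thus $m=\sum_{j\in S}\pm1$ and $\nu=\sum_{j\in S}\pm(1+\omega_j)$, with the same signs, and $m$ has the parity of $|S|$. It follows that $|\nu-m|\le k\mu$ if $m$ has the parity of $k$, and $|\nu-m|\le(k-1)\mu$ otherwise. These two radii add up to $(2k-1)\mu<1$. Since $e^{it\tilde X}$ is a product of single-qubit unitaries, $\tilde Y(t)$ is $(k,g)$-local.

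For the second triple, $P_\alpha=\sigma^x_j$ flips one bit, so $|\nu-m|\le\eta$. The radii add up to $2\eta<1$. Since $\tilde X$ is diagonal, $e^{it\tilde X}\sigma_j^xe^{-it\tilde X}$ acts only on qubit $j$ and its neighbors, and $\tilde Y(t)$ is $(d+1,d+1)$-local.

In both cases Lemma~\ref{lem:filter} applies with $\lambda\ge1/D$. A matrix with at most one nonzero entry in each row and column has norm equal to its largest entry in modulus. Applying this to each $P_\alpha$ gives, for $|\Gamma|\le\pi$,
\begin{equation}\label{eq:opfilter}
\Big\|\sum_{n=-L}^Lc_n\tilde Y(\Gamma+\pi n)-Y(\Gamma)\Big\|\le ND\,\xi .
\end{equation}

Now split the $Y$-pulses of $W$ into at most $s$ pulses with angles $|y_j|\le1$, and move all $X$-pulses to the left. They cancel there, and leave
\begin{equation}\label{eq:toggle}
W=\prod_je^{-iy_jY(\Gamma_j)},
\end{equation}
where $\Gamma_j$ is the total $X$-angle applied before the $j$th factor. The eigenvalues of $X$ differ by integers, so $\Gamma_j$ may be reduced modulo $2\pi$ to $[-\pi,\pi]$.

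Take $\xi=\varepsilon/(2sND)$ and replace each $Y(\Gamma_j)$ by the sum in Eq.~\eqref{eq:opfilter}. Because $\|e^{-iH}-e^{-iH'}\|\le\|H-H'\|$, this changes $W$ by at most $\varepsilon/2$. Expand each resulting exponential by Lemma~\ref{lem:pf}, with accuracy $\varepsilon/(2s)$, using the $2L+1$ Hamiltonians $y_jc_n\tilde Y(\Gamma_j+\pi n)$. These are $(D,3D)$-local, and the expansion costs a further $\varepsilon/2$ in total. Every factor now consists of three available pulses,
\begin{equation}\label{eq:three}
e^{-iy\tilde Y(t)}=e^{it\tilde X}e^{-iyY}e^{-it\tilde X},
\end{equation}
with $|y|\le3$ and $|t|\le\pi(L+1)$. The size is therefore $O(sML)$, where $M$ is the length in Lemma~\ref{lem:pf} and $L=O(D^2\ln(DNs/\varepsilon))$. Eq.~\eqref{eq:Phi} gives the stated bound. The $Y$-angles that replace the $j$th factor add up to $y_j\sum_nc_n=y_j$. \qed
\end{pf}

The angles of a given schedule need not sum to zero. This is remedied by a prefix that leaves the initial state unchanged. Let
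\begin{equation}\label{eq:bar}
\bar H=\frac1{k+1}\sum_{l=0}^ke^{\frac{2\pi il}{k+1}H_B}H_A\,e^{-\frac{2\pi il}{k+1}H_B}.
\end{equation}
The operator $H_A$ changes the eigenvalue of $H_B$ by integers of modulus at most $k$, and the average removes every nonzero change. Hence $[\bar H,H_B]=0$. As $\ket{\psi_i}$ is a nondegenerate eigenvector of $H_B$, it is also an eigenvector of $\bar H$. Algorithm~\ref{alg} assembles the construction.

\begin{algorithm}[htbp]
\caption{Robust compilation by frequency rounding}\label{alg}
\begin{algorithmic}
\REQUIRE nominal schedule $\theta$; bounds $N,k,D,\eta,\mu$; accuracy $\varepsilon$.
\ENSURE robust schedule $\theta'$.
\STATE (1) Reduce all angles to $[-\pi,\pi]$. Set $\Gamma_A=\sum_j\theta_j^A$ and $\Gamma_B=\sum_j\theta_j^B$.
\STATE (2) Prefix the schedule with $e^{i\Gamma_A\bar H}e^{i\Gamma_BH_B}$, expanding the first factor by Lemma~\ref{lem:pf} to accuracy $\varepsilon/3$.
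\STATE (3) Replace $H_B$ by $H_B(\delta)$, using the first triple of Lemma~\ref{lem:repair} with accuracy $\varepsilon/3$.
\STATE (4) Replace $H_A$ by $H_A(\delta)$, using the second triple of Lemma~\ref{lem:repair} with accuracy $\varepsilon/3$.
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Put $Q=D\Phi(DNp/\varepsilon)$. Step (1) changes $U(\theta,0)$ only by a phase. The exact prefix in step (2) multiplies $\ket{\psi_i}$ by a phase. To expand it, split $e^{i\Gamma_A\bar H}$ into $\lceil|\Gamma_A|\rceil\le4p$ equal pieces, and apply Lemma~\ref{lem:pf} to the $k+1$ terms of Eq.~\eqref{eq:bar}, with accuracy $\varepsilon/(12p)$ per piece. Each factor is an $H_A$-pulse conjugated by an $H_B$-pulse. By the sum rule of Lemma~\ref{lem:pf}, the expansion has total $H_A$-angle $-\Gamma_A$, and its total $H_B$-angle is zero. After step (2) both totals therefore vanish exactly, and the size is $pQ^{O(1)}$.

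Step (3) is allowed because the $H_B$-angles sum to zero. It preserves the sum of the $H_A$-angles, so step (4) is allowed as well. The final schedule contains only pulses of $H_A(\delta)$ and $H_B(\delta)$, and the three errors add up to Eq.~\eqref{eq:main}.

If $s\le pQ^{O(1)}$, then Eq.~\eqref{eq:Phi} gives $3DNs/\varepsilon\le(DNp/\varepsilon)^{O(1)}$, and hence $D\Phi(3DNs/\varepsilon)\le Q^{O(1)}$. Steps (3) and (4) thus each multiply the size by $Q^{O(1)}$, which proves Eq.~\eqref{eq:size}. Eq.~\eqref{eq:fid} follows because the trace distance between the two states in Eq.~\eqref{eq:main} is at most $\varepsilon$. \qed

\section{Error mitigation and its limits}\label{sec:apps}
\subsection{Multi-qubit systems below the threshold}
For MaxCut, $H_A=-\frac12\sum_{(j,l)}\sigma_j^z\sigma_l^z$ up to a constant. On a graph of maximum degree $d$, relative errors of at most $\zeta$ in the couplings give $\eta=d\zeta$. On cubic graphs, Theorem~\ref{thm:main} therefore tolerates errors of $16\%$ in every coupling together with errors of $33\%$ in every transverse field. One schedule serves all cubic graphs on $N$ vertices. With high probability it samples from the ideal QAOA distribution, in the sense that the total variation distance is at most $\varepsilon$.

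Errors in the initial state can be included. Measure the distance between states by the angle $\arccos|\braket{\psi|\psi'}|$, and suppose that the prepared state is anywhere within angle $\alpha\le\pi/2$ of $\ket{\psi_i}$. The output of $\theta'$ is then within $\alpha+\arcsin\varepsilon$ of the ideal state. No schedule can guarantee less than $\alpha$, since a unitary maps a ball onto a ball of the same radius.

The multi-qubit system (I) of \cite{dong} uses the two controls $H(\pm4)$, where
\[
H(h)=-\sum_{j<N}(1+\omega_j)\sigma_j^z\sigma_{j+1}^z-\sum_j(\sigma_j^z+h\sigma_j^x).
\]
The task is to map the nominal ground state at $h=-2$ to that at $h=2$. Both are nondegenerate by the Perron--Frobenius theorem, so the operator $\prod_j\sigma_j^z$ does this exactly. With $R=e^{-i\pi\sum_j\sigma_j^x/2}$, the ordinary spin echo
\[
e^{-i\pi H(0)/4}\,R^{-1}e^{i\pi H(0)/4}R=e^{i\pi\sum_j\sigma_j^z/2}
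\]
produces that operator up to a phase, whatever the couplings are. Each of the four factors is generated by a linear combination of $H(4)$ and $H(-4)$, so Lemma~\ref{lem:pf} applies directly. With signed angles, the worst-case infidelity is thus at most $\varepsilon$ at depth $\Phi(16N/\varepsilon)^{O(1)}$, even if all $N-1$ errors $\omega_j$ range over $[-1,1]$.

\subsection{Sharpness of the thresholds}
The following bounds hold for all schedules, including those designed for the given instance. We use the two-constants theorem (\cite{ransford}). Let $f$ be holomorphic in a bounded domain with piecewise smooth boundary and continuous on its closure, with $|f|\le M_1$ on a boundary segment $I$ and $|f|\le M_2$ on the rest of the boundary. Then $|f(z)|\le M_1^wM_2^{1-w}$, where $w\in(0,1)$ is the harmonic measure of $I$ at $z$.

\begin{prop}\label{prop:sharp}
In each case below there is an instance whose target is prepared exactly by a nominal schedule of depth one, and for which every schedule $\theta$ obeys the stated bound.
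\begin{itemize}
\item[(a)] If $\eta\ge1/2$ and $N$ is even, then $\min_\delta\F\le2^{-N}$.
\item[(b)] If $\mu\ge1/(2k-1)$ and $2k-1$ divides $N$, then $\min_\delta\F\le2^{-N/(2k-1)}$.
\item[(c)] If $E$ need not be diagonal, and the axis of $H_A$ may be tilted by $\pm\alpha$ with $0<\alpha\le\pi/2$, then $\min_\delta\F\le\cos^{2N}(\alpha/2)$.
\item[(d)] If $0<\eta<1/2$ and $\min_\delta\F\ge1-\varepsilon\ge1/2$, then $\sum_j|\theta_j^A|\ge c\ln(N/(2\varepsilon))$, where $c>0$ depends only on $\eta$.
\end{itemize}
\end{prop}

\begin{pf}
(a) Take $H_A=\frac12\sum_{j\ \mathrm{odd}}\sigma_j^z$. The angle $\theta^A=\pi$ prepares $\ket{-+}^{\otimes N/2}$. The error $E=\frac14\sum_j(-1)^j\sigma^z_j$ is admissible and gives $H_A(\delta)=\frac14\sum_j\sigma_j^z$. With $\omega=0$, every schedule then outputs a state $\ket{\varphi}^{\otimes N}$. The claim follows from $|\braket{-|\varphi}|^2|\braket{+|\varphi}|^2\le1/4$.

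(b) For $k=1$, take $H_A=\frac12\sum_j\sigma_j^z$ and the target $\ket{0}^{\otimes N}$, which is prepared by $\theta^A=\theta^B=\pi/2$. The error $\omega_j=-1$ switches the mixer off, so $\F=2^{-N}$.

For $k\ge2$, divide the qubits into blocks $S\cup S'$ with $|S|=k$ and $|S'|=k-1$, and let each block contribute $\frac12(\sigma_S^z+\sigma_{S'}^z)$ to $H_A$. Take $E=0$, with $\omega_j=-1/(2k-1)$ on $S$ and $\omega_j=1/(2k-1)$ on $S'$. Each of $S$ and $S'$ evolves in the span of $\ket{+\dots+}$ and $\ket{-\dots-}$. Let $\tau^x,\tau^z$ be the Pauli matrices on this span. The cost acts as $\tau^x/2$ on both sets. The nominal mixer acts as $k\tau^z/2$ on $S$ and as $(k-1)\tau^z/2$ on $S'$, so the angles $\theta^A=\pi/2$ and $\theta^B=\pi$ leave the two-level systems in orthogonal states. The faulty mixer acts as $k(k-1)\tau^z/(2k-1)$ on both, so every schedule leaves them in equal states. As in (a), each block contributes a factor of at most $1/4$.

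(c) Take $H_A=\frac12\sum_j\sigma_j^z$ and the target prepared by $\theta^A=\pi/2$, in which every Bloch vector points along $y$. Let the faulty cost be $e^{\mp i\alpha H_B}H_Ae^{\pm i\alpha H_B}$. The conjugation commutes with the mixer and fixes $\ket{\psi_i}$ up to a phase. Each output Bloch vector is therefore the nominal one rotated by $\pm\alpha$ about $x$. For one of the two signs its $y$-component is at most $\cos\alpha$.

(d) Take the same $H_A$, the target $\ket{-}^{\otimes N}$, and $H_A(\delta)=JH_A$ with $J\in I=[1-\eta,1+\eta]$. Let $f(J)$ be the amplitude for one qubit to return to $\ket+$, so that $\F=(1-|f|^2)^N$. Put $T=\sum_j|\theta_j^A|$. The function $f$ is entire, with $|f(0)|=1$ and $|f|\le e^T$ on the circle $|J|=2$. The two-constants theorem on the disk slit along $I$ gives $\max_I|f|\ge e^{-T/w}$, where $w$ depends only on $\eta$. Hence $Ne^{-2T/w}\le-\ln(1-\varepsilon)\le2\varepsilon$. \qed
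\end{pf}

Parts (a) and (b) show that Eq.~\eqref{eq:thr} is the exact threshold for the class of $k$-local costs. Particular instances may tolerate more. Part (c) shows that general off-diagonal errors admit no threshold. Part (d) shows that the size must grow at least logarithmically in $N/\varepsilon$.

\subsection{Nonnegative durations on the Ising ring}\label{sec:ring}
Finally, we show that the sign of the cost Hamiltonian must be reversible. This is so even with an exact mixer and a single, arbitrarily small, uncertain parameter.

\begin{prop}\label{prop:ring}
Let $H_A=\frac12\sum_{j=1}^N\sigma_j^z\sigma_{j+1}^z$ on a ring of even length $N\ge4$, and let $\ket{\psi_t}=e^{-i\pi H_A/2}\ket{\psi_i}$. Let the mixer be exact, and let $H_A(\delta)=JH_A$ with $J\in I=[1-\zeta,1+\zeta]$ and $0<\zeta<1/4$. There is $c>0$, depending only on $\zeta$, such that every schedule of depth $P$ with all $\theta_j^A\ge0$ satisfies
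\begin{equation}
\min_{J\in I}\F\le2\exp\big(-cN(P+1)^{-9/2}\big).
\end{equation}
\end{prop}

A worst-case fidelity of $1/2$ thus requires a depth of order at least $N^{2/9}$. Here $\eta=2\zeta<1/2$, so with signed angles Theorem~\ref{thm:main} achieves it at depth $\exp(O((\ln\ln N)^2))$.

\begin{pf}
By the Jordan--Wigner transformation (\cite{wang}), the dynamics splits into $N/2$ two-level systems with momenta $\phi_l=(2l-1)\pi/N$, $l=1,\dots,N/2$. Each starts in $\ket\uparrow$. On the system with momentum $\phi$, the mixer acts as $\tau^z$ and $H_A$ acts as $\tau^z\cos\phi+\tau^x\sin\phi$. Its target is $\cos\phi\ket\uparrow+\sin\phi\ket\downarrow$ up to a phase. If its final amplitudes are $\psi_\uparrow$ and $\psi_\downarrow$, then
\[
\F=\prod_l\big(1-|f(\phi_l)|^2\big),\qquad f=\psi_\downarrow\cos\phi-\psi_\uparrow\sin\phi .
\]
For fixed real $J$, the function $f(\phi)$ is an odd trigonometric polynomial of degree at most $P+1$, and $|f|\le1$.

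Let $T=\sum_j\theta_j^A$, and let $b(t)$ be the mixer angle still to be applied when a cost time $t$ remains. First-order perturbation theory at $\phi=0$ gives $|f'(0)|=|u(J)|$, where
\begin{equation}
u(J)=1+iJ\int_0^Te^{2i(Jt+b(t))}\,dt .
\end{equation}
Only $t\ge0$ occurs, because the durations are nonnegative. For $\mathrm{Im}\,J>0$ we therefore have $|u(J)-1|\le|J|/(2\,\mathrm{Im}\,J)$, and in particular $|u(i)|\ge1/2$.

Consider the triangle with base $I$ and apex $-1+2i$, which contains $i$ in its interior. The entire function $v(J)=((J-1)^2-\zeta^2)u(J)$ has $|v(i)|\ge1$. On the two slanted sides it is bounded by a constant depending only on $\zeta$, since the prefactor vanishes at both ends of $I$. By the two-constants theorem, some $J\in I$ has $|u(J)|\ge a$, where $a\in(0,1]$ depends only on $\zeta$. Fix this $J$.

Bernstein's inequality gives $|f'''|\le(P+1)^3$, and $f(0)=f''(0)=0$. Hence $|f(\phi)|\ge a\phi/2$ for $0\le\phi\le\phi_0:=\sqrt a\,(P+1)^{-3/2}$. At least $N\phi_0/(4\pi)-1$ of the momenta lie in $[\phi_0/2,\phi_0]$, and each of them has $|f|^2\ge a^2\phi_0^2/16$. Thus $\F\le2\exp(-a^2N\phi_0^3/(64\pi))$. \qed
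\end{pf}

\section{Summary}\label{sec:sum}
For standard QAOA with an integer-valued local cost, the max-min problem in Eq.~\eqref{eq:maxmin} has a sharp threshold. Below it, static errors in all couplings and fields can be removed by changing the angles alone, with an overhead that is quasi-polynomial in $\log(Np/\varepsilon)$. At the threshold there are instances whose fidelity is exponentially small at every depth. The schedule is written down without simulating the device or sampling the uncertainty set.

The result is asymptotic. We have not optimized the exponent in Eq.~\eqref{eq:size}, and for a few qubits SCP can be expected to find far shorter schedules. The theorem does not cover the single-qubit and $XY$-chain controls of \cite{dong}, decoherence, or errors that change from pulse to pulse. Natural next steps are to close the gap between Eq.~\eqref{eq:size} and the logarithmic lower bound, and to decide whether a polynomial overhead always suffices with nonnegative durations.

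\appendix
\section{Details of the Product Formula}\label{app:pf}
We prove Lemma~\ref{lem:pf} by composing a formula with rescaled copies of itself, in the manner of \cite{suzuki}. The errors of a formula of order $q$ add linearly up to order $2q+1$, a fact familiar from the extrapolation of integrators (\cite{blanes}). Power-sum equations like those in Step 1 also underlie the composite pulses of \cite{low}. Step 3 is the usual commutator estimate for local Hamiltonians (\cite{kuwahara,childs}).

\emph{Step 1: a differentiation rule with equal weights.}
For $n\ge1$ and $w\in[0,1]$ there are $u_j,v_j\in[-2n^2,2n^2]$ such that
\begin{equation}\label{eq:rule}
\sum_{j=1}^n\big[h(u_j)-h(v_j)\big]=w\,h'(0)
\end{equation}
for all polynomials $h$ of degree at most $n$.

To see this, let $T_n$ be the Chebyshev polynomial and put $b=w/(2n^2)$. Let $R$ be the polynomial part of $T_n(x)e^{-b/x}$ at infinity. By Taylor's theorem and Markov's inequality, the polynomial part of $T_n(x)/x^r$ is bounded on $[-1,1]$ by $\max|T_n^{(r)}|/r!\le n^{2r}$. Hence $|R-T_n|\le e^{1/2}-1<1$ there. So $R$ alternates in sign at the $n+1$ extrema of $T_n$, and has $n$ real roots $u_j'\in(-1,1)$. Let $v_j'$ be the roots of $T_n$. Then
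\[
\prod_{j=1}^n\frac{1-u_j'/x}{1-v_j'/x}=\frac{R(x)}{T_n(x)}=e^{-b/x}+O(x^{-n-1}).
\]
Taking logarithms shows that $\sum_j(u_j'^{\,r}-v_j'^{\,r})$ equals $b$ for $r=1$ and vanishes for $2\le r\le n$. Multiplying all roots by $2n^2$ gives Eq.~\eqref{eq:rule}.

\emph{Step 2: doubling the order.}
Let $X_1,\dots,X_m$ be noncommuting variables with sum $X$. Suppose that $S(t)=\prod_je^{ta_jX_{\ell_j}}$, with real $a_j$, has order $q\ge1$, meaning that $S(t)=e^{tX}+O(t^{q+1})$. Put $n=2q+1$ and work modulo $t^{n+1}$. Define $F$ by
\[
e^{-ytX}S((y-x)t)\,e^{xtX}=I+F(x,y).
\]
Then $F$ is a polynomial of degree at most $n$ in $(x,y)$, divisible by $(y-x)^2$ and by $t^{q+1}$. The product of any two values of $F$ vanishes modulo $t^{n+1}$. Consequently
\[
C(x,y):=S(yt)^{-1}S((y-x)t)S(xt)=I+G(x,y),
\]
where $G(x,y)=F(0,x)+F(x,y)-F(0,y)$. Since $\partial_yG(x,x)=-\frac{d}{dx}F(0,x)$, we have
\[
-F(0,1)=\int_0^1\partial_yG(x,x)\,dx=\sum_{i=1}^{q+1}w_i\,\partial_yG(x_i,x_i),
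\]
with the Gauss--Legendre nodes $x_i\in[0,1]$ and weights $w_i\in(0,1]$. Let $u_{ij},v_{ij}$ be the points of Step 1 for $w=w_i$, and apply Eq.~\eqref{eq:rule} to $h(u)=G(x_i,x_i+u)$. It follows that
\[
S(t)\prod_{i,j}C(x_i,x_i+u_{ij})\,C(x_i,x_i+v_{ij})^{-1}
\]
equals $e^{tX}(I+F(0,1)-F(0,1))=e^{tX}$ modulo $t^{n+1}$. This is a product formula of order $n$. It has at most $7n^2$ copies of $S^{\pm1}$, with times rescaled by at most $3n^2$ in modulus. Both the number of factors and $\Lambda:=\sum_j|a_j|$ therefore grow by a factor of at most $21n^4$.

Start from $\prod_\ell e^{tX_\ell}$ and iterate $O(\ln q)$ times. For every $q\ge2$ we obtain a formula of order at least $q$ in which the number of factors and $\Lambda$ are at most $m\exp(O(\ln^2q))$. Its first-order term gives $\sum_{j:\ell_j=\ell}a_j=1$.

\emph{Step 3: the error for local Hamiltonians.}
Substitute $X_\ell=-iH_\ell$, and let $H=\sum_\ell H_\ell$. The generator $K(t)=iS'(t)S(t)^{-1}$ is entire and equals $H+O(t^q)$. It is the sum over $j$ of $a_jH_{\ell_j}$, conjugated by the factors to its left.

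The norms of the terms of one $H_\ell$ add up to at most $Ng$. After $r$ nested commutators, each term acts on at most $(r+1)\kappa$ qubits, so the next commutator multiplies the sum of the norms by at most $2(r+1)\kappa g$. An $r$-fold nested commutator thus has norm at most $Ng(2\kappa g)^rr!$. By the multinomial theorem, the coefficient of $t^r$ in $K(t)$ has norm at most $Ng\Lambda(2\kappa g\Lambda)^r$.

Put $\nu=\lceil4\kappa g\Lambda\rceil$. For $0\le t\le1/\nu$, summing over $r\ge q$ gives $\|K(t)-H\|\le2^{1-q}Ng\Lambda$. Duhamel's formula then yields
\[
\big\|S(1/\nu)^\nu-e^{-iH}\big\|\le2^{1-q}Ng\Lambda .
\]
As $\Lambda\le m\exp(O(\ln^2q))$, the right side is at most $\varepsilon$ for some $q=O(\ln(16Ngm/\varepsilon))$. The times $a_j/\nu$ lie in $[-1,1]$ and satisfy the sum rule. The number of factors is at most $5\kappa gm^2\exp(O(\ln^2q))$, which is the bound of Lemma~\ref{lem:pf}. \qed

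\begin{thebibliography}{99}
\bibitem[Aiudi et al.(2026)]{aiudi} R. Aiudi et al. Overcoming disorder in superconducting globally driven quantum computing. \emph{Phys. Rev. A} 113, 012616, 2026.
\bibitem[Albash et al.(2019)]{albash} T. Albash, V. Martin-Mayor, and I. Hen. Analog errors in Ising machines. \emph{Quantum Sci. Technol.} 4, 02LT03, 2019.
\bibitem[Ba{\ss}ler et al.(2024)]{bassler} P. Ba{\ss}ler, M. Heinrich, and M. Kliesch. General, efficient, and robust Hamiltonian engineering. arXiv:2410.19903, 2024.
\bibitem[Bastidas et al.(2023)]{bastidas} V. M. Bastidas, S. Zeytino\u{g}lu, Z. M. Rossi, I. L. Chuang, and W. J. Munro. Quantum signal processing with the one-dimensional quantum Ising model. arXiv:2309.04538, 2023.
\bibitem[Berberich et al.(2023)]{berberich} J. Berberich, D. Fink, and C. Holm. Robustness of quantum algorithms against coherent control errors. arXiv:2303.00618, 2023.
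\bibitem[Blanes et al.(1999)]{blanes} S. Blanes, F. Casas, and J. Ros. Extrapolation of symplectic integrators. \emph{Celest. Mech. Dyn. Astron.} 75, 149, 1999.
\bibitem[Childs et al.(2021)]{childs} A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, and S. Zhu. Theory of Trotter error with commutator scaling. \emph{Phys. Rev. X} 11, 011020, 2021.
\bibitem[Choi et al.(2020)]{choi} J. Choi et al. Robust dynamic Hamiltonian engineering of many-body spin systems. \emph{Phys. Rev. X} 10, 031002, 2020.
\bibitem[Dong et al.(2019)]{dong} Y. Dong, X. Meng, L. Lin, R. Kosut, and K. B. Whaley. Robust control optimization for quantum approximate optimization algorithm. arXiv:1911.00789, 2019.
\bibitem[Farhi et al.(2014)]{farhi} E. Farhi, J. Goldstone, and S. Gutmann. A quantum approximate optimization algorithm. arXiv:1411.4028, 2014.
\bibitem[Fei et al.(2024)]{fei} X. Fei, L. T. Brady, J. Larson, S. Leyffer, and S. Shen. Binary quantum control optimization with uncertain Hamiltonians. arXiv:2401.10120, 2024.
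\bibitem[Hastings and Wen(2005)]{hastings} M. B. Hastings and X.-G. Wen. Quasiadiabatic continuation of quantum states. \emph{Phys. Rev. B} 72, 045141, 2005.
\bibitem[Jones(2003)]{jones} J. A. Jones. Robust Ising gates for practical quantum computation. \emph{Phys. Rev. A} 67, 012317, 2003.
\bibitem[Kim and Marvian(2026)]{kim} L. Kim and M. Marvian. Robust high-order quantum simulation using finite-width pulses. arXiv:2603.15502, 2026.
\bibitem[Kosut et al.(2025)]{kosut} R. L. Kosut, D. A. Lidar, and H. Rabitz. A fundamental bound for robust quantum gate control. arXiv:2507.01215, 2025.
\bibitem[Kuwahara et al.(2016)]{kuwahara} T. Kuwahara, T. Mori, and K. Saito. Floquet--Magnus theory and generic transient dynamics in periodically driven many-body quantum systems. \emph{Ann. Phys.} 367, 96, 2016.
\bibitem[Laakso et al.(1996)]{laakso} T. I. Laakso, V. V\"alim\"aki, M. Karjalainen, and U. K. Laine. Splitting the unit delay. \emph{IEEE Signal Process. Mag.} 13(1), 30, 1996.
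\bibitem[Li and Khaneja(2006)]{li} J.-S. Li and N. Khaneja. Control of inhomogeneous quantum ensembles. \emph{Phys. Rev. A} 73, 030302, 2006.
\bibitem[Low et al.(2014)]{low} G. H. Low, T. J. Yoder, and I. L. Chuang. Optimal arbitrarily accurate composite pulse sequences. \emph{Phys. Rev. A} 89, 022341, 2014.
\bibitem[Murota et al.(2026)]{murota} K. Murota, J. W. Dai, and B. Koczor. Product formulae with exponentially improved overhead. arXiv:2611.37887, 2026.
\bibitem[Pearson et al.(2019)]{pearson} A. Pearson, A. Mishra, I. Hen, and D. A. Lidar. Analog errors in quantum annealing: doom and hope. arXiv:1907.12678, 2019.
\bibitem[Quiroz et al.(2021)]{quiroz} G. Quiroz et al. Quantifying the impact of precision errors on quantum approximate optimization algorithms. arXiv:2109.04482, 2021.
\bibitem[Ransford(1995)]{ransford} T. Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
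\bibitem[Suzuki(1991)]{suzuki} M. Suzuki. General theory of fractal path integrals with applications to many-body theories and statistical physics. \emph{J. Math. Phys.} 32, 400, 1991.
\bibitem[Tomita et al.(2010)]{tomita} Y. Tomita, J. T. Merrill, and K. R. Brown. Multi-qubit compensation sequences. \emph{New J. Phys.} 12, 015002, 2010.
\bibitem[Wang et al.(2018)]{wang} Z. Wang, S. Hadfield, Z. Jiang, and E. G. Rieffel. Quantum approximate optimization algorithm for MaxCut: a fermionic view. \emph{Phys. Rev. A} 97, 022304, 2018.
\bibitem[Young et al.(2013)]{young} K. C. Young, R. Blume-Kohout, and D. A. Lidar. Adiabatic quantum optimization with the wrong Hamiltonian. arXiv:1310.0529, 2013.
\end{thebibliography}

\end{document}
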